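# The Duflo isomorphism without rigidity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andler and Sahi announced the Duflo isomorphism for rigid quadratic Lie algebras in a tensor category. It is known without the quadratic hypothesis. We remove rigidity as well: the theorem holds for every Lie algebra whose underlying object is Mittag-Leffler. This includes all projective Lie algebras over commutative ℚ-algebras. Flatness is not sufficient. For an arbitrary Lie algebra over a field of characteristic zero, we extend the isomorphism to cohomology as a module over the centre. The cohomology rings need not be isomorphic, which disproves a conjecture of Feigin and Shoikhet.

## 1. Introduction

### Previous results

Duflo [Du] proved that $S(\mathfrak g)^{\mathfrak g}\cong U(\mathfrak g)^{\mathfrak g}$ as algebras for finite-dimensional $\mathfrak g$ in characteristic zero. Following Alekseev–Meinrenken [AM1], Andler and Sahi [AS] announced this for *rigid* (dualizable) *quadratic* Lie algebras in a supercategory.

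The best known categorical statement assumes only rigidity. It is due to Kontsevich [Ko, §8]. It also follows from the universal solution of the Kashiwara–Vergne problem [KV, AM2, AT].

For finite-dimensional $\mathfrak g$, the Duflo map induces an algebra isomorphism $H^*(\mathfrak g,S\mathfrak g)\cong H^*(\mathfrak g,U\mathfrak g)$ [Ko, PT]. All these results use the traces $\operatorname{tr}(\operatorname{ad}x)^k$, which are undefined without rigidity.

Feigin and Shoikhet [FS, §4] proposed regularizing the traces, and conjectured that these two cohomology algebras are isomorphic for every Lie algebra, of any dimension. The known obstructions to universal trace-free quantization formulas [Di, Wi] do not address abstract isomorphisms. To my knowledge the conjecture has remained open.

### New results

Let $\mathcal C$ be a ℚ-linear Grothendieck abelian symmetric monoidal category. Assume that $\otimes$ preserves colimits in each variable and that $\operatorname{Hom}(\mathbf 1,-)$ preserves filtered colimits. For a module $M$ over a Lie algebra $L$, let $M^L$ be the largest subobject on which $L$ acts by zero.

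Following [RG], call an object $L$ **Mittag-Leffler** if it is a filtered colimit of rigid objects $L_i$ such that for each $i$ there is $j\ge i$ with
$$\ker(M\otimes L_i\to M\otimes L)=\ker(M\otimes L_i\to M\otimes L_j)\quad\text{for all }M.$$
Examples are:

- rigid objects and arbitrary direct sums of them, in particular all super vector spaces;
- all ind-objects of a rigid abelian tensor category whose objects have finite length (take the $L_i$ to be subobjects);
- all flat Mittag-Leffler modules, in particular all projective modules, over a commutative ℚ-algebra [RG].

**Theorem A.** For every Lie algebra $L$ in $\mathcal C$ whose underlying object is Mittag-Leffler, there is a canonical algebra isomorphism
$$\operatorname{Duf}:S(L)^L\longrightarrow U(L)^L.$$
For rigid $L$ it is given by Duflo's formula.

It is not enough to assume that $L$ is a filtered colimit of rigid objects.

**Theorem B.** There are a finitely generated commutative ℂ-algebra $R$ and a flat Lie $R$-algebra $L$ admitting no injective $R$-algebra homomorphism $S(L)^L\to U(L)^L$.

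Now let $k$ be a field of characteristic zero.

**Theorem C.** For every Lie algebra $\mathfrak g$ over $k$, the map $\operatorname{Duf}$ extends to a $\mathfrak g$-module isomorphism $S\mathfrak g\to U\mathfrak g$ which induces an isomorphism $H^*(\mathfrak g,S\mathfrak g)\to H^*(\mathfrak g,U\mathfrak g)$ of modules over $S(\mathfrak g)^{\mathfrak g}\cong U(\mathfrak g)^{\mathfrak g}$.

Thus the products $H^0\times H^n\to H^n$ always agree. The first remaining product need not.

**Theorem D.** There is a finitely presented Lie algebra $\mathfrak g$ over $k$ for which $H^*(\mathfrak g,S\mathfrak g)$ and $H^*(\mathfrak g,U\mathfrak g)$ are non-isomorphic algebras of dimension 64. They are distinguished by the product $H^1\times H^1\to H^2$. In particular, the Feigin–Shoikhet conjecture is false.

Over a field, invariants are supported on finite-dimensional ideals, so that case of Theorem A reduces quickly to Duflo's theorem. In general the supporting ideals need not be rigid or even flat. We instead run the Kashiwara–Vergne argument with truncated traces.

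## 2. Preliminaries

Symmetrization $\operatorname{sym}:S(L)\to U(L)$ is an isomorphism of $L$-modules [DM, §1.3.7].

Let $L=\operatorname{colim}L_i$ be a filtered colimit of rigid objects. A *function* of $x\in L$ with values in $M$ is a morphism $\varphi:S(L)\to M$, written $\varphi(x)=\varphi(e^x)$. Functions of $(x,y)$ are morphisms out of $S(L)\otimes S(L)$. Functions are multiplied using the coproduct $\Delta$.

Identities between functions can be checked on each $L_i$, degree by degree, with $x$ the generic point $\mathbf 1\to L\otimes S(L_i^*)$. So the ordinary rules of formal calculus apply.

Put
$$Z=\log(e^xe^y),\qquad f(s)=\tfrac12\log\frac{\sinh(s/2)}{s/2}=\frac{s^2}{48}+\cdots,\qquad f_1(s)=sf'(s).$$
For a Lie series $F(x,y)$, define $F_x\in\mathbb Q\langle\langle x,y\rangle\rangle$ by $d_xF(v)=F_x(\operatorname{ad}x,\operatorname{ad}y)v$. Define $F_y$ similarly. Write $\equiv$ for equality modulo commutators in each degree.

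**Kashiwara–Vergne theorem** ([AM2, AT], with the signs of [KV]). There are Lie series $F,G$ over ℚ such that
$$x+y-\log(e^ye^x)=(1-e^{-\operatorname{ad}x})F+(e^{\operatorname{ad}y}-1)G,$$
$$\delta:=F_x\,x+G_y\,y\equiv f_1(x)+f_1(y)-f_1(Z).$$

Setting $x=0$ in the second equation gives $G(0,y)=0$.

Let $N$ be the degree operator, and let $\xi$ be the derivation $x\mapsto[x,F]$, $y\mapsto[y,G]$. The first equation gives
$$\xi(e^Z)=e^x\big(x+y-\log(e^ye^x)\big)e^y=N(e^Z)-Ze^Z.$$
Hence, with $\kappa=f(x)+f(y)-f(Z)$,
$$(N-\xi)Z=Z,\qquad (N-\xi)\kappa\equiv\delta.\tag{1}$$

## 3. Proof of Theorem A

A *cutoff* is an endomorphism $\varepsilon=\iota\pi$ of $L$ together with a factorization $L\xrightarrow{\pi}Y\xrightarrow{\iota}L$ through a rigid object. It *fixes* a morphism $\alpha$ into $L$ if $\varepsilon\alpha=\alpha$. In §§3.1–3.3 we assume:

**(∗)** $L$ is a filtered colimit of rigid objects $L_i$, and every morphism from a rigid object to $L$ is fixed by some cutoff.

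By taking direct sums, any finitely many such morphisms are fixed by one cutoff.

### 3.1. Small ideals and traces

Call an ideal $\mathfrak a\subset L$ *small* if it lies in the image of a rigid object. It then has a cutoff, meaning one that fixes $\mathfrak a\hookrightarrow L$. Finite sums of small ideals are small.

Let $P_{\mathfrak a}$ be the kernel of the derivation $S(L)\to(L/\mathfrak a)\otimes S(L)$ extending the projection $r:L\to L/\mathfrak a$. It is a graded subalgebra. In positive degree it consists of the symmetric tensors killed by $r\otimes\mathrm{id}$. Consequently
$$\Delta(P_{\mathfrak a})\subset\operatorname{im}\big((\mathbf 1\oplus\mathfrak aS(L))\otimes S(L)\big).\tag{2}$$

The invariants $S(L)^L$ are the filtered union of the graded subobjects
$$X_{i,n}=S(L)^L\cap\operatorname{im}S^{\le n}(L_i).$$

**Lemma 1.** Each $X_{i,n}$ lies in $P_{\mathfrak a}$ for some small ideal $\mathfrak a$.

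*Proof.* It suffices to treat its component $X\subset L^{\otimes d}$ of degree $d\ge1$. Choose $\varepsilon=\iota\pi$ fixing $L_i\to L$. Then $\varepsilon$, applied in any tensor slot, fixes $X$.

Let $\mathfrak a$ be the image of the morphism $X\otimes(Y^*)^{\otimes(d-1)}\to L$ transposed from $(\mathrm{id}\otimes\pi^{\otimes(d-1)})|_X$. Applying $\varepsilon$ in the first slot shows $\mathfrak a\subset\operatorname{im}\iota$. Applying it in the other slots shows $(r\otimes\mathrm{id})|_X=0$.

Now apply $r\otimes\mathrm{id}$ to the equation expressing that $L$ kills $X$. The terms in which $L$ acts on slots $2,\dots,d$ vanish. Hence so does the term in which it acts on the first slot. Applying $\pi^{\otimes(d-1)}$ and transposing gives $r([L,\mathfrak a])=0$. So $\mathfrak a$ is an ideal. ∎

For an operator with parameters $W:T\otimes L\to L$, let $\operatorname{tr}_\varepsilon W:T\to\mathbf 1$ be the partial trace $\operatorname{tr}_Y(\pi W\iota)$.

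**Lemma 2.** Let $\varepsilon$ be a cutoff for a small ideal $\mathfrak a$. When one of the arguments is restricted to $\mathfrak a$, the morphism $\operatorname{tr}_\varepsilon(\operatorname{ad}x_1\cdots\operatorname{ad}x_m)$ is independent of $\varepsilon$ and is unchanged by cyclic rotation of the word.

*Proof.* Let $W$ have image in $\mathfrak a$, so $W=\iota\pi W$. If $\varepsilon'=\iota'\pi'$ fixes $\iota$, then
$$\operatorname{tr}_{\varepsilon'}W=\operatorname{tr}(\pi'\iota\,\pi W\iota')=\operatorname{tr}(\pi W\iota'\pi'\iota)=\operatorname{tr}_\varepsilon W.$$
Any two cutoffs for $\mathfrak a$ can be compared with a third in this way. A word with an argument in $\mathfrak a$ has image in $\mathfrak a$, so independence follows.

Split the word into two factors $W,W'$, in either order, with $W$ containing the argument in $\mathfrak a$. We may restrict the arguments of $W'$ to some $L_i$. Choose $\varepsilon'$ fixing both $\iota$ and $W'\iota$. Then
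$$\operatorname{tr}_\varepsilon(W'W)=\operatorname{tr}(\pi'W'\iota\,\pi W\iota')=\operatorname{tr}(\pi W\varepsilon'W'\iota)=\operatorname{tr}_\varepsilon(WW').\qquad∎$$

For $w\in\mathbb Q\langle\langle x,y\rangle\rangle$, put $\tau_\varepsilon(w)=\operatorname{tr}_\varepsilon w(\operatorname{ad}x,\operatorname{ad}y)$. Call a scalar function $\nu(x,y)$ *negligible* if it vanishes on $(\mathbf 1\oplus\mathfrak aS(L))\otimes S(L)$. By (2), every product $\nu\varphi$ then vanishes on $P_{\mathfrak a}\otimes S(L)$.

By Lemma 2, the following are negligible for cutoffs $\varepsilon,\varepsilon'$ of $\mathfrak a$:

- $\tau_\varepsilon(w)$ for $w\equiv0$ (such $w$ has no terms involving only $y$);
- $\tau_\varepsilon(f(x))-\tau_{\varepsilon'}(f(x))$.

### 3.2. The map

Put $J_\varepsilon(x)=\exp\tau_\varepsilon(f(x))$, and define $\partial_\varepsilon:S(L)\to S(L)$ by $\partial_\varepsilon(e^x)=J_\varepsilon(x)e^x$.

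The difference $J_\varepsilon-J_{\varepsilon'}$ is a multiple of a negligible function. So $\partial_\varepsilon|_{P_{\mathfrak a}}$ does not depend on the cutoff for $\mathfrak a$. Moreover,
$$\partial_\varepsilon(y\cdot e^x)-y\cdot\partial_\varepsilon(e^x)=\tau_\varepsilon([y,f(x)])\,J_\varepsilon(x)e^x,$$
where the dot is the adjoint action. So $\partial_\varepsilon$ takes invariants in $P_{\mathfrak a}$ to invariants.

By Lemma 1, these restrictions glue to a canonical endomorphism $\partial$ of $S(L)^L$. Since $\partial-\mathrm{id}$ lowers degree, $\partial$ is invertible. Thus
$$\operatorname{Duf}=\operatorname{sym}\circ\,\partial:S(L)^L\to U(L)^L$$
is an isomorphism of objects preserving the unit.

### 3.3. Multiplicativity

Fix $X=X_{i,n}\subset P_{\mathfrak a}$. Choose a cutoff $\varepsilon$ for $\mathfrak a$ which also fixes all iterated brackets $L_i^{\otimes m}\to L$ with $1\le m\le2n$. Put $D=\operatorname{sym}\circ\,\partial_\varepsilon$, and define the $S(L)$-valued function
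$$\mu(x,y)=\exp(\tau_\varepsilon(\kappa))\,e^{Z}.$$
The Campbell–Hausdorff formula gives
$$D\circ\mu=\operatorname{mult}\circ(D\otimes D).\tag{3}$$

Write $\mu=\sum_{m\ge0}\mu_m$, where $\mu_m$ lowers total degree by $m$. Then $\mu_0$ is the product of $S(L)$. Since $Ze^Z$ is the result of applying the degree operator of the target $S(L)$ to $e^Z$, equation (1) gives
$$\sum_m m\mu_m=\mu\circ N-N\circ\mu=\Phi_1+\Phi_2+\nu\mu.\tag{4}$$
Here $\nu=\tau_\varepsilon((N-\xi)\kappa-\delta)$ is negligible, and
$$\Phi_1=d_x\mu([x,F])+\tau_\varepsilon(F_x\,x)\mu,\qquad \Phi_2=d_y\mu([y,G])+\tau_\varepsilon(G_y\,y)\mu.$$

Because $X$ is invariant, the morphism
$$Y\otimes X\otimes X\to Y\otimes S(L),\qquad v\otimes p\otimes q\mapsto(\pi F\otimes\mu)\big((\iota v\cdot p)\otimes q\big)$$
is zero. By the Leibniz rule, its partial trace over $Y$ is the restriction to $X\otimes X$ of
$$-d_x\mu([x,\varepsilon F])-\tau_\varepsilon(F_x\,x)\mu.$$
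By the choice of $\varepsilon$, we have $\varepsilon F=F$ on the coalgebra $S^{\le n}(L_i)\otimes S^{\le n}(L_i)$. Hence $\Phi_1$ vanishes on $X\otimes X$. This used only invariance of the first factor. In the same way $\Phi_2$ vanishes on $X\otimes X$.

Since $X$ is graded, (4) now shows that $\mu_m$ vanishes on $X\otimes X$ for all $m>0$. Also $X\cdot X\subset P_{\mathfrak a}$. So (3) says that $\operatorname{Duf}$ is multiplicative, proving Theorem A under (∗).

For rigid $L$ one takes $\mathfrak a=L$ and $\varepsilon=\mathrm{id}$. This gives Duflo's formula, and no assumption on filtered colimits is then needed.

### 3.4. Descent

A morphism is *pure* if its tensor product with every object is a monomorphism. The next construction is modelled on Deligne's splitting algebras [De, §7].

**Lemma 3.** If $L$ is Mittag-Leffler, there is a commutative algebra $B$ with $\mathbf 1\to B$ pure such that $L\otimes B'$ satisfies (∗) in $B'$-modules, for every commutative $B$-algebra $B'$.

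*Proof.* Given $i$, choose $j$ as in the definition. Let $Q$ be the pushout of
$$\mathbf 1\longleftarrow L_i\otimes L_j^*\longrightarrow L\otimes L_j^*,$$
where the left arrow is transposed from $L_i\to L_j$. The kernel of $M\to M\otimes Q$ is the image in $M$ of
$$\ker(M\otimes L_i\otimes L_j^*\to M\otimes L\otimes L_j^*).$$
This object already maps to zero in $M\otimes L_j\otimes L_j^*$. So $\eta:\mathbf 1\to Q$ is pure.

Then $\eta^{\otimes n}$ is pure, and it factors through the summand $S^nQ$. By exactness of filtered colimits, the unit of
$$B_i=S(Q)/(\eta-1)=\operatorname{colim}_nS^nQ$$
is pure.

The morphism $L\otimes L_j^*\to B_i$ transposes to a $B_i$-linear map $\pi:L\otimes B_i\to L_j\otimes B_i$. Its composite with $L_i\to L$ is the transition map $L_i\to L_j$. Composing $\pi$ with $L_j\to L$ therefore gives a cutoff fixing $L_i\to L$.

Take $B=\bigotimes_iB_i$, the filtered colimit of the finite tensor products. Its unit is pure. Every morphism from a rigid $B'$-module to $L\otimes B'$ factors through some $L_i\otimes B'$, so (∗) holds. ∎

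For every $M$, the equalizer of $M\otimes B\rightrightarrows M\otimes B\otimes B$ is $M$. Indeed, the image of the equalizer in $M\otimes(B/\mathbf 1)$ maps to zero in $M\otimes(B/\mathbf 1)\otimes B$, and so is zero by purity.

Section 3.2, applied over $B$, gives a morphism $\partial:S(L)^L\to S(L)\otimes B$. Base change carries small ideals to small ideals (on taking images), and cutoffs to cutoffs. It preserves the condition of lying in $P_{\mathfrak a}$ and the formula for $\partial_\varepsilon$. So both composites into $S(L)\otimes B\otimes B$ equal the canonical map constructed over $B\otimes B$. Therefore $\partial$ lands in $S(L)$.

By purity, its image is invariant, $\partial-\mathrm{id}$ lowers degree, and $\operatorname{sym}\circ\,\partial$ is multiplicative. Two choices of $B$ give the same map, as one sees over their tensor product. This proves Theorem A. ∎

## 4. Proof of Theorem B

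Let $V=\mathbb C^6$. Let $\beta_0$ be the bracket of $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$ on $V$, and let $t_1,t_2\in S^2V$ be the inverse Killing forms of the two factors. Let
$$\mathcal X\subset\operatorname{Hom}(\Lambda^2V,V)\times S^2V$$
be the union of the $GL(V)$-orbits of the pairs $(\beta_0,a_1t_1+a_2t_2)$ with $a_1,a_2\in\mathbb C$.

The ring $O$ of polynomial functions on $\mathcal X$ is reduced. It is bigraded by the degrees in the two coordinates $\beta$ and $t$. Let $A$ be its quotient by the ideal generated by:

- the coefficients of $t^2\in O\otimes S^4V$;
- the $O_{i,j}$ with $j\ge3$, or with $j=2$ and $i\ge3$.

Thus $A_{i,j}=O_{i,j}$ for $j\le1$.

The bracket $\beta$ makes $\mathfrak g=A\otimes V$ a Lie $A$-algebra. The element $t\in S^2\mathfrak g$ is invariant and satisfies $t^2=0$. Let $K$ be the Killing form, and put $c=\sum K_{ab}t^{ab}\in A_{2,1}$.

**Step 1: $ct\ne0$.** Suppose $ct=0$. By complete reducibility for $GL(V)$, we have $ct=\Phi(\beta,t^2)$ on $\mathcal X$ for some equivariant map $\Phi(\beta,q)\in S^2V$, quadratic in $\beta$ and linear in $q\in S^4V$. By the first fundamental theorem of invariant theory, $\Phi$ is a linear combination of contractions of $\beta\otimes\beta\otimes q$.

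Contracting both inputs of a bracket with $q$ gives zero by symmetry. Contracting an input of a bracket with its own output gives zero on $\mathcal X$ by unimodularity. Only the contraction of $K$ with $q$ remains. Hence
$$ct=\gamma\,(ct+2\,tKt)\quad\text{on }\mathcal X$$
for some constant $\gamma$. At $(\beta_0,t_1+2t_2)$ this reads $9(1-\gamma)(t_1+2t_2)=2\gamma(t_1+4t_2)$, which is impossible.

Theorem A gives $\operatorname{Duf}(t)^2=0$, where $\operatorname{Duf}(t)=\operatorname{sym}t+c/24$. Since $c^2=0$, it follows that
$$(\operatorname{sym}t)^2=-\tfrac1{12}\,c\operatorname{sym}t\ne0.\tag{5}$$

**Step 2.** *Let $n\ge1$, and let $\ell:S^2V\to S^nV$ be a nonzero linear map such that $\ell(t)$ is $\beta$-invariant for all $(\beta,t)\in\mathcal X$. Then $n=2$ and $\ell$ is scalar.*

Fix a nondegenerate $t$. The set of $\beta$ with $(\beta,t)\in\mathcal X$ is nonempty and stable under the orthogonal group of $t$. So the operators $\operatorname{ad}_\beta v$ span a nonzero ideal of the simple Lie algebra $\mathfrak{so}(t)$. Thus $\ell(t)$ is $\mathfrak{so}(t)$-invariant.

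It follows that $n=2m$ and $\ell(t)=\gamma(t)t^m$ for a rational function $\gamma$. Both $\gamma(t)(t^{11})^m$ and $\gamma(t)(t^{22})^m$ are polynomials, so $\gamma$ is a polynomial. Its degree is $1-m$, so $m=1$ and $\gamma$ is constant.

**Step 3.** Put $R=A[s]$ and $L=\mathfrak g[s^{\pm1}]$, which is flat over $R$. Then
$$S_R(L)=R\oplus S_A^+(\mathfrak g)[s^{\pm1}],\qquad U_R(L)=R\oplus U_A^+(\mathfrak g)[s^{\pm1}].$$
Suppose $\varphi:S(L)^L\to U(L)^L$ is an injective $R$-algebra map, and put $u=\varphi(t)$. Then $u^2=0$ and $cu\ne0$. The invariant $t$ is divisible by every power of $s$, so the $R$-component of $u$ is zero.

Decompose $u=u_0+u_1+u_2$ by the second grading of $A$. Each $u_j$ is central. The ring $A_{*,0}[s^{\pm1}]$ is reduced, so $u_0^2=0$ and PBW give $u_0=0$. Hence $u_1^2=0$.

Consider $p=\operatorname{sym}^{-1}u_1\in(O_{*,1}\otimes S^+V)[s^{\pm1}]$. Its value at each point of $\mathcal X$ is invariant. Since $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$ has no centre, $p$ has no component in $S^1V$. Its part of $\beta$-degree zero is also invariant. By Step 2, that part equals $\lambda t$ with $\lambda\in\mathbb C[s^{\pm1}]$.

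Grade $U_A(\mathfrak g)$ by giving $V$ degree 1 and $A_{i,j}$ degree $i$. Then $u_1$ is $\lambda\operatorname{sym}t$ plus terms of degree at least 3. So $\lambda^2(\operatorname{sym}t)^2=0$, and (5) forces $\lambda=0$.

All coefficients of $u$ therefore lie in $A_{\ge1,1}\oplus A_{*,2}$. This space is annihilated by $c$, contradicting $cu\ne0$. ∎

## 5. Proof of Theorem C

The finite-dimensional ideals of $\mathfrak g$ form a directed set. Choose a linear functional $\operatorname{Lim}$ on the $k$-valued functions on this set which assigns to each eventually constant function its eventual value. For $w\in U\mathfrak g$, put
$$\tau(w)=\operatorname{Lim}_{\mathfrak a}\operatorname{tr}(\operatorname{ad}w|_{\mathfrak a}).$$
Then $\tau$ kills commutators. If $w$ lies in the ideal generated by a finite-dimensional ideal $\mathfrak a$, then $\operatorname{ad}w$ has image in $\mathfrak a$. In that case
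$$\tau(w)=\operatorname{tr}(\operatorname{ad}w|_{\mathfrak a})=\operatorname{tr}_\varepsilon(\operatorname{ad}w)$$
for every cutoff $\varepsilon$ for $\mathfrak a$.

Define $D$ and $\mu$ as in §3, with $\tau$ in place of $\tau_\varepsilon$. Both are equivariant, and $D$ is an isomorphism extending $\operatorname{Duf}$. Equations (3) and (4) hold with $\nu=0$.

Fix a homogeneous invariant $p$. By Lemma 1, $p\in P_{\mathfrak a}=S(\mathfrak a)$ for some finite-dimensional ideal $\mathfrak a$. Restrict $x$ to $\mathfrak a$. The argument of §3.3, with a cutoff depending on $q$, gives $\Phi_1(p\otimes q)=0$ for every $q\in S\mathfrak g$.

Since $G(0,y)=0$, the function $G$ now takes values in $\mathfrak a$. For dual bases $v_i,v^i$ of $\mathfrak a,\mathfrak a^*$, the Leibniz rule gives
$$\Phi_2(p\otimes q)=-\sum_i\big(v^i(G)\,\mu\big)(p\otimes v_i\cdot q).$$
Thus $\Phi_2(p\otimes-)=\Psi\circ\alpha$, where $\Psi$ is equivariant and
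$$\alpha:S\mathfrak g\to\mathfrak a^*\otimes S\mathfrak g,\qquad\alpha(q)=\sum_iv^i\otimes v_i\cdot q.$$

The map $\alpha$ preserves degree. By (4), for $m>0$ the map $m\mu_m(p\otimes-)$ is $\alpha$ followed by the corresponding homogeneous component of $\Psi$. Divide by $m$, sum, and use (3). This shows that the module map
$$q\mapsto D(p)D(q)-D(pq)$$
factors equivariantly through $\alpha$.

Finally, $\alpha$ induces zero on cohomology. Indeed, for a cochain $\phi$ put $h\phi=\sum_iv^i\otimes\phi(v_i,-,\dots,-)$. Cartan's formula gives $dh+hd=\alpha$, as in [AM2]. ∎

## 6. Proof of Theorem D

We use the familiar description of symplectic derivations by cyclic words, due to Kontsevich. The PBW decomposition of cyclic words is studied in [BRZ].

### 6.1. The Lie algebra

Let $\mathfrak n$ have generators $a,b,c,u,a^*,b^*,c^*,u^*$, spanning a space $V$, and the single relation
$$\omega=\sum_x[x,x^*]=0,\qquad x\in\{a,b,c,u\}.$$
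Give $a,b,c,u$ the weights $100,101,110,311$. Give $x^*$ the weight $511-\operatorname{wt}x$. Let $z$ commute with $\mathfrak n$ and have weight $m=511+\frac12$. Put
$$\mathfrak g=kh\ltimes(\mathfrak n\oplus kz),$$
where $h$ acts by the weight.

The relation $\omega$ has a leading word $aa^*$ with no self-overlap. So the trivial module has the standard resolution [An]
$$0\to U\mathfrak n\to U\mathfrak n\otimes V\to U\mathfrak n\to k\to0.$$
This embeds in the Chevalley–Eilenberg resolution, with top generator $\sum_x x\wedge x^*$. Hence $H^*(\mathfrak n,M)$ is computed by
$$M\to\operatorname{Hom}(V,M)\xrightarrow{d}M,\qquad d\phi=\sum_x\big(x\cdot\phi(x^*)-x^*\cdot\phi(x)\big),\tag{6}$$
where weights in the last term are lowered by 511. If $M$ is an algebra on which $\mathfrak n$ acts by derivations, the cup product is
$$\phi\cup\psi=\sum_x\big(\phi(x)\psi(x^*)-\phi(x^*)\psi(x)\big).\tag{7}$$

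Let $\mathsf A$ stand for $S$ or $U$. Let $H_{\mathsf A}$ be the weight-zero part of $H^*(\mathfrak n,\mathsf A\mathfrak n)$.

**Lemma 4.** As graded algebras, $H^*(\mathfrak g,\mathsf A\mathfrak g)\cong H_{\mathsf A}\otimes\Lambda[\theta]$, with $\deg\theta=1$.

*Proof.* Put $\mathfrak b=\mathfrak g/kz=kh\ltimes\mathfrak n$, and let $\theta$ be the cocycle dual to $h$. For a $\mathfrak b$-module $M$ on which $h$ is diagonalizable, Hochschild–Serre gives
$$H^*(\mathfrak b,M)\cong H^*(\mathfrak n,M)_0\otimes\Lambda[\theta].\tag{8}$$
This isomorphism is realized by extending weight-zero cochains by zero on $h$. So it is multiplicative when $M$ is an algebra.

It remains to show that the algebra map $H^*(\mathfrak b,\mathsf A\mathfrak n)\to H^*(\mathfrak g,\mathsf A\mathfrak g)$ is bijective. By symmetrization, it suffices to take $\mathsf A=S$.

The element $z$ acts on $S\mathfrak g=(S\mathfrak n)[h,z]$ by $-mz\,\partial/\partial h$. Therefore
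$$H^0(kz,S\mathfrak g)=(S\mathfrak n)[z],\qquad H^1(kz,S\mathfrak g)=(S\mathfrak g/zS\mathfrak g)\otimes(kz)^*.$$
The second module has weights in $\mathbb Z+\frac12$, so its $\mathfrak b$-cohomology vanishes by (6) and (8). For $j\ge1$, the complex (6) of $(S\mathfrak n)z^j$ has only positive weights, so this module also has no $\mathfrak b$-cohomology. The Hochschild–Serre sequence of the ideal $kz$ finishes the proof. ∎

### 6.2. The cohomology groups

Identify $H_S$ with $H_U$ as vector spaces by symmetrization. Let $T$ be the weight-511 part of the tensor algebra on $V$. Below weight 511, the tensor algebra and $U\mathfrak n$ agree. So
$$\phi\mapsto\sum_x\big(x\,\phi(x^*)-x^*\phi(x)\big)$$
identifies weight-zero 1-cochains with $T$. The weight-zero part of (6) becomes
$$k\xrightarrow{\,0\,}T\xrightarrow{\,1-\rho\,}T/k\omega,$$
where $\rho$ moves the first letter of a word to the end. Since $(1-\rho)\omega=2\omega$, we get $H^1=T^\rho\oplus k\omega$. The group $H^2$ is the space of cyclic words $|w|$ of weight 511.

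The only solution of $100i+101j+110l=511$ in nonnegative integers is $(3,1,1)$. In these coordinates, the letters $u,u^*,a^*,b^*,c^*$ have weights
$$(1,1,1),\quad(2,0,0),\quad(2,1,1),\quad(3,0,1),\quad(3,1,0).$$
So the cyclic words of weight 511 are as follows.

| Letters | Number of cyclic words |
|---|---|
| $x,x^*$, for some $x$ | 4 |
| $a,a,u$ | 1 |
| $u^*,a,b,c$ | 6 |
| $a,a,a,b,c$ | 4 |

Correspondingly,
$$H^1=\mathfrak t\oplus W_1\oplus W_2\oplus W_3.$$
The $W_i$ are the cyclically invariant tensors with the letters of the last three rows. They have dimensions $1,6,4$. The 5-dimensional space $\mathfrak t$ consists of the diagonal cochains $\lambda:v\mapsto\lambda_vv$ for which $\sigma(\lambda)=\lambda_x+\lambda_{x^*}$ is independent of $x$.

By Lemma 4, both algebras in Theorem D have dimension $2(1+16+15)=64$.

### 6.3. The products

Put $\bar\lambda=\sum_x\lambda_x|xx^*|$. Let $\chi_i(\lambda)$ be the average of $\lambda$ over the letters of $W_i$:
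$$3\chi_1=2\lambda_a+\lambda_u,\quad 4\chi_2=\lambda_{u^*}+\lambda_a+\lambda_b+\lambda_c,\quad 5\chi_3=3\lambda_a+\lambda_b+\lambda_c.$$
The $\chi_i$ are linearly independent, and $\sigma=3\chi_1+4\chi_2-5\chi_3$.

For $v\in\mathfrak n$ and $p\in S\mathfrak n$, we have $\operatorname{sym}(vp)=v\operatorname{sym}(p)$ modulo commutators. So (7) gives, in **both** algebras,
$$\lambda\cup\lambda'=\sigma(\lambda')\bar\lambda-\sigma(\lambda)\bar\lambda',\qquad\lambda\cup w=\chi_i(\lambda)|w|\quad(w\in W_i).\tag{9}$$

Cochains in the $W_i$ vanish on $a,b,c$. Among them, only those in $W_1$ are nonzero on $u^*$, and only those in $W_2$ are nonzero on $u$. So the only remaining product is $W_1\times W_2\to|W_3|$.

Normalize $w_1\in W_1$ by $w_1(u^*)=a^2$. For $w\in W_2$, the value $q=-w(u)$ ranges over all tensors multilinear in $a,b,c$. By (7), $w_1\cup w$ is represented by $a^2q$ in $U\mathfrak n$, and by $a^2\operatorname{sym}^{-1}(q)$ in $S\mathfrak n$. Let $K_{\mathsf A}\subset W_2$ be the kernel of multiplication by $w_1$.

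*In $H_U$.* Each of the four cyclic words $|ba^ica^{3-i}|$ contains two adjacent letters $a$. Multiplication by $w_1$ thus maps $W_2$ onto $|W_3|$, and
$$\dim K_U=2.$$

*In $H_S$.* The group $H_S^2$ is graded by symmetric degree, and the products $w_1\cup w$ lie in degrees at least 3. But $(\operatorname{ad}a)^3(b)\cdot c\in S^2\mathfrak n$ represents
$$|a^3bc|-3|a^2bac|+3|aba^2c|-|ba^3c|,$$
a nonzero element of $|W_3|$. So multiplication by $w_1$ does not map $W_2$ onto $|W_3|$, and
$$\dim K_S\ge3.$$

### 6.4. An intrinsic invariant

Put $\mathfrak t_0=\bigcap_i\ker\chi_i$, which has dimension 2.

**Lemma 5.** Multiplication by $\eta\in H^1_{\mathsf A}$, as a map $H^1_{\mathsf A}\to H^2_{\mathsf A}$, has rank at most 1 if and only if $\eta$ lies in one of the subspaces $\mathfrak t_0$, $K_{\mathsf A}$, $W_3$.

*Proof.* Sufficiency follows from §6.3. Conversely, let $\eta=\lambda+\eta_1+\eta_2+\eta_3$ have rank at most 1.

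If any of $\sigma(\lambda),\chi_2(\lambda),\chi_3(\lambda)$ were nonzero, (9) would give rank at least 4 on $\mathfrak t$, $W_2$ or $W_3$ respectively. So $\lambda\in\mathfrak t_0$. For $\lambda'\in\mathfrak t$ we then have
$$\eta\cup\lambda'=\sigma(\lambda')\bar\lambda-\sum_i\chi_i(\lambda')|\eta_i|.$$
The four functionals are pairwise non-proportional, and the four vectors lie in different summands of $H^2$. Also, $\lambda\mapsto\bar\lambda$ is injective on $\mathfrak t_0$. So at most one of $\lambda,\eta_1,\eta_2,\eta_3$ is nonzero.

An element of $W_2\setminus K_{\mathsf A}$ has rank 2. The element $w_1$ has rank at least 2, because $w_1\cup W_2\ne0$, as one sees by abelianizing $\mathfrak n$. ∎

Now consider multiplication from degree 1 to degree 2 in $H_{\mathsf A}\otimes\Lambda[\theta]$. An element $\eta+s\theta$ with $s\ne0$ has rank at least 16. A nonzero $\eta\in H^1_{\mathsf A}$ has rank one more than it has in $H_{\mathsf A}$. By Lemmas 4 and 5, the elements of $H^1(\mathfrak g,\mathsf A\mathfrak g)$ of rank at most 2 therefore span a space of dimension
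$$2+\dim K_{\mathsf A}+4.$$
This is 8 for $U$ and at least 9 for $S$. So the graded algebras are not isomorphic.

Finally, (9), with all $\lambda_v=1$, shows that both algebras are generated in degree 1. Each is thus the associated graded algebra of its radical filtration. So they are not isomorphic as ungraded algebras either. ∎
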